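\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mf}{\mathrm{mf}}

\title{A simpler proof of Dvo\v{r}\'ak's structure theorem for excluded topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak showed that the graphs with no subdivision of a fixed graph $H$ are clique-sums of graphs that either have almost bounded degree or are almost embedded in a way that is impossible for $H$. We give a simpler proof of the full theorem. It starts from the local structure theorem of Robertson and Seymour in its original form and needs none of the lemmas of Grohe and Marx. The degree bounds come from a minimal choice of one vertex set, and $H$ is routed in a surface only once, in a graph without vortices.
\end{abstract}

By the excluded minor theorem of Robertson and Seymour~\cite{rs16}, a graph with no $H$ minor is a clique-sum of graphs almost embedded in surfaces where $H$ has no embedding. (A \emph{clique-sum} glues two graphs along cliques of equal size and may delete edges of the common clique.) For topological minors, pieces of small degree must also be allowed. Grohe and Marx~\cite{gm} proved that this suffices.

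\begin{theorem}\label{thm-gm}
For every graph $H$ there is $c$ such that every graph with no $H$ topological minor is a clique-sum of graphs that, after the deletion of at most $c$ vertices, either have maximum degree at most $c$ or are embedded in a surface of genus at most $c$ with at most $c$ vortices of depth at most $c$.
\end{theorem}

Dvo\v{r}\'ak~\cite{dv} determined which embedded pieces are really needed. His answer involves the following notions.

Surfaces are compact and connected, and $\hat\Sigma$ is $\Sigma$ with its holes capped. An embedded graph meets the boundary only in vertices. A curve is \emph{$G$-normal} if it meets $G$ only in vertices. For a closed surface $\Sigma$, let $\mf(H,\Sigma)$ be the least number of faces that, in some embedding of $H$ in $\Sigma$, are together incident with all vertices of degree at least four. It is $\infty$ if there is no embedding.

Let $G_0$ be embedded in a surface with $k$ holes, and let $G_1,\dots,G_k$ be disjoint graphs, edge-disjoint from $G_0$. Suppose that $G_i$ shares with $G_0$ exactly the vertices $v_1,\dots,v_r$ around the $i$th hole, and has a path decomposition of width at most $p$ with $r$ bags, the $j$th containing $v_j$. Then $G_0\cup\dots\cup G_k$ is an \emph{outgrowth} of $G_0$ by $k$ \emph{vortices} of \emph{depth} at most $p$.

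A graph in a disk is \emph{$(n,t,D,m,a)$-basic} if it has at most $n$ boundary vertices, and there is a set of fewer than $t$ vertices to which all but at most $a$ vertices of degree greater than $D$ are joined by simple normal curves through at most $m$ vertices. To \emph{paste} a graph drawn in a disk into a disk face bounded by a cycle is to draw it there, identifying its boundary vertices in order with the vertices of the cycle. An \emph{$(n,t,D,m,a)$-patch} is built from $(n,t,D,m,a)$-basic graphs by repeated pasting. An \emph{$(n,t,D,m,a)$-expansion} of the outgrowth above is a graph $G_0'\cup G_1\cup\dots\cup G_k$, where $G_0'$ is a subgraph of the result of pasting such patches into distinct faces of $G_0$.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dv}]\label{thm-main}
Let $H$ be a graph and let $t=\mf(H,S^2)$. There are $n,D,m,k,p,a$ such that every graph with no $H$ topological minor is a clique-sum of graphs that, after the deletion of at most $a$ vertices, are of one of the following kinds:
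\begin{itemize}
\item a graph of maximum degree at most $D$;
\item an outgrowth, by at most $k$ vortices of depth at most $p$, of a graph embedded in a surface in which $H$ does not embed;
\item an $(n,t,D,m,a)$-expansion of an outgrowth $G''$, by at most $k$ vortices of depth at most $p$, of a graph embedded in a surface $\Sigma$ with $2\le\mf(H,\hat\Sigma)<\infty$, where every vertex of degree greater than $D$ in $G''$ lies in a vortex and fewer than $\mf(H,\hat\Sigma)$ vortices contain such vertices.
\end{itemize}
\end{theorem}

Erde and Wei{\ss}auer~\cite{ew} found a short proof of Theorem~\ref{thm-gm}, but it does not take the embeddings of $H$ into account. Liu and Thomas~\cite{lt} built on Dvo\v{r}\'ak's work to obtain the optimal degree bound in a version relative to a tangle. We know of no proof of Theorem~\ref{thm-main} other than the original one.

That proof rests on a strengthened excluded minor theorem, obtained by reworking proofs in the Graph Minors series. It also uses the theory of zones and their clearing, and several internal parts of~\cite{gm}. Our proof needs none of these. Apart from standard facts about graphs, surfaces and tangles, it uses only Theorems~\ref{thm-rs}--\ref{thm-route} below, all due to Robertson and Seymour. The original proof also depends on these, directly or through~\cite{gm}.

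\section{Proof outline}

A standard induction reduces the problem to finding one piece, located at a given haven. Call a vertex \emph{heavy} if no small set separates it from the haven.

We choose a smallest vertex set $X$ such that each component of $G-X$ has few neighbors and is not the one chosen by the haven. A short exchange argument shows that only heavy vertices have large degree in the torso of $X$ (Lemma~\ref{lem-core}). So we are done if there are few heavy vertices, which is the case when the haven controls a large clique minor.

Otherwise $G$ is almost embedded in some surface $\Sigma$. Induction on the genus lets us assume that the embedding stays cellular when a few vertices are deleted. We show that almost all heavy vertices are then close to fewer than $\mf(H,\Sigma)$ points (Lemmas~\ref{lem-key} and~\ref{lem-heavy}).

To assemble the piece, we first cover the whole embedded graph by disks whose boundaries meet it only in $X$. Only then do we grow vortices around the heavy vertices, adding whole disks at a time. The remaining disks are the patches. In this order no disk crosses the boundary of a new vortex, so the analysis of such crossings in~\cite[Lemma~20]{dv} disappears.

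Several ideas are borrowed. Heavy vertices are essentially the free vertices of~\cite{dv}. The use of Theorem~\ref{thm-route} with an extra face for each edge of $H$, the disjoint intervals in Lemma~\ref{lem-heavy}, and the recursive scheme for patches also come from~\cite{dv}. Lemma~\ref{lem-core} is a one-bag version of the argument for lean tree decompositions~\cite{bd}, which Wei{\ss}auer~\cite{we} used to bound degrees in torsos. Lemma~\ref{lem-grow} is a direct form of the familiar growing of disks around vortices. The genus reduction, the splitting of cells and the final induction are standard; see~\cite{dkmw}.

\section{Notation and auxiliary results}

Drawings are piecewise linear. If a compact polygonal subset $M$ of the plane is the closure of a connected open set, then adding the bounded components of its complement gives a closed disk with boundary in $M$. We call this \emph{filling} $M$.

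Fix $H$. We subdivide each edge once and add a pendant edge at each isolated vertex. This preserves all values $\mf(H,\Sigma)$ and only weakens the hypothesis of Theorem~\ref{thm-main}. Thus $H$ is triangle-free and has no isolated vertices. Let $h=|V(H)|$ and $t=\mf(H,S^2)$. A graph is \emph{$H$-free} if it contains no subdivision of $H$. A \emph{$c$-patch} is a $(c,t,c,c,c)$-patch, and similarly for expansions.

A \emph{haven}~\cite{st} of order $\theta$ in $G$ assigns to each set $S$ of fewer than $\theta$ vertices a component $\beta(S)$ of $G-S$, so that $\beta(T)\subseteq\beta(S)$ whenever $S\subseteq T$.

\medskip\noindent
\textbf{Convention.} ``Bounded'' means bounded in terms of $H$ and the parameters of the current statement. Havens are assumed to have sufficiently large order in terms of the same data, and \emph{no constant depends on this order}. The order of each haven that we derive from $\beta$ tends to infinity with that of $\beta$, so we do not record it. In particular, boundedly many components $\beta(S)$ with $|S|$ bounded always have a common vertex.
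\medskip

The separations $(A,B)$ of order less than $\theta/3$ with $\beta(V(A\cap B))\subseteq B$ form a tangle. The \emph{rank} of a vertex set $Y$ is the least size of a set $S$ with $Y\cap\beta(S)=\emptyset$, truncated at the order of this tangle. This is the rank function of a matroid~\cite[Section~12]{rs10}, whose independent sets are called \emph{free}. A vertex $v$ is \emph{$n$-heavy} if $v\in\beta(S)$ whenever $|S|\le n$ and $v\notin S$. The haven \emph{controls} a $K_\ell$ minor if every branch set meets $\beta(S)$ whenever $|S|<\ell$.

A graph with a cyclically ordered set of vertices is a \emph{$p$-vortex} if no two complementary intervals of this order are joined by $p+1$ disjoint paths.

\begin{theorem}[{\cite[(3.1)]{rs16}}]\label{thm-rs}
For every $\ell$ there is $p$ with the following property. Let $\beta$ be a haven in $G$ controlling no $K_\ell$ minor. Then there are a set $A$ of at most $p$ vertices, edge-disjoint graphs $F_i$ with union $G-A$, closed disks $\Delta_i$ in a closed surface in which $K_\ell$ does not embed, and a set of vertices, the \emph{nodes}, placed at distinct points of the surface, such that:
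\begin{itemize}
\item the nodes in $F_i$ are those in $\Delta_i$, and they lie on its boundary;
\item distinct graphs $F_i$, and distinct disks $\Delta_i$, meet only in nodes;
\item at most $p$ disks contain more than three nodes, these disks are disjoint, and their graphs are $p$-vortices for the order of the nodes around the disk;
\item $\beta(A\cup T)$ contains a node whenever $|A\cup T|$ is less than the order of the tangle.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[(8.1)]{rs9}}]\label{thm-vortex}
A $p$-vortex with ordered vertices $v_1,\dots,v_r$ has a path decomposition $B_1,\dots,B_r$ with $v_j\in B_j$ and $|B_j\cap B_{j+1}|\le p$ for all $j$.
\end{theorem}

\begin{theorem}[{\cite[(5.4)]{rs13}}]\label{thm-link}
Let $Z\subseteq V(G)$, and let $G$ have a $K_\ell$ minor with $\ell\ge\frac32|Z|$. Suppose that no separation $(A,B)$ of order less than $|Z|$ has $Z\subseteq V(A)$ and $A$ disjoint from a branch set. Then the classes of any partition of $Z$ lie in pairwise disjoint connected subgraphs of $G$.
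\end{theorem}

Let $\Gamma$ be embedded in a closed surface $\Sigma$. The \emph{face-distance} of two points is the least number of vertices on a $\Gamma$-normal curve joining them, ends included. An embedded graph is \emph{cellular} if all its faces are open disks. A connected supergraph of a cellular graph is cellular.

A haven $\gamma$ in $\Gamma$ is \emph{$s$-cellular} if $\gamma(S)$ is cellular whenever $|S|\le s$. A simple closed curve avoiding such a component $\gamma(S)$ lies in one of its faces, and so bounds a closed disk avoiding $\gamma(S)$, the \emph{inside} of the curve. In the terminology of~\cite{rs11}, the tangle of $\gamma$, truncated to order $s$, is therefore respectful.

Suppose also that $\Gamma$ is connected. Its \emph{radial graph} $R$ has a new vertex in each face, joined to every corner of that face. We identify faces with these new vertices. For distinct $x,y\in V(R)$, consider the closed walks $W$ in $R$ of length less than $2s$ such that each of $x,y$ lies on $W$ or inside a cycle contained in $W$. Let $d(x,y)$ be half the least length of such a walk, or $s$ if there is none. By~\cite{rs11}, $d$ is a metric, and
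\begin{equation}\label{eq-far}
\text{there are }x,y\in V(\Gamma)\text{ with }d(x,y)\ge s-2.
\end{equation}
(There the metric is also defined on edges. Every vertex has an edge at distance $s$ by~\cite[(8.12)]{rs11}, and an edge is within distance $2$ of its ends.)

\begin{theorem}[{\cite[(3.2)]{rs12}}]\label{thm-route}
For all $\Sigma$ and $z$ there is $\mu$ such that the following holds in this setting if $s\ge\mu$. Let $f_1,\dots,f_k$, where $k\le z$, be faces with $d(f_i,f_j)\ge\mu$ for $i\ne j$. Let $\Delta_i\subseteq\overline{f_i}$ be disjoint closed disks, each meeting $\Gamma$ exactly in a free set $Z_i$ of vertices on its boundary, where $Z=\bigcup Z_i$ has size at most $z$. Let $M$ be a forest drawn in $\Sigma$ with $Z\subseteq V(M)$ and $M\cap\Delta_i=Z_i$. Then $\Gamma$ contains a forest whose components partition $Z$ in the same way as those of $M$.
\end{theorem}

We will obtain pieces of the following kinds.
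\begin{itemize}
\item[(G1)] Graphs of maximum degree at most $c$.
\item[(G2)] Outgrowths, by at most $c$ vortices of depth at most $c$, of graphs in surfaces in which $H$ does not embed.
\item[(G3)] $c$-expansions of outgrowths, by at most $c$ vortices of depth at most $c$, of a graph $G_0$ of maximum degree at most $c$ in a surface $\Sigma$, where $2\le\mf(H,\hat\Sigma)<\infty$ and fewer than $\mf(H,\hat\Sigma)$ vortices have maximum degree greater than $c$.
\end{itemize}
These are as in Theorem~\ref{thm-main}, with $D=2c$. A graph is \emph{$c$-good} if deleting at most $c$ vertices leaves a \emph{subgraph} of one of them. Allowing subgraphs is harmless.

\begin{lemma}\label{lem-sub}
A subgraph of a graph of kind (G1), (G2) or (G3) is of the same kind, with $2c+1$ in place of $c$.
\end{lemma}
\begin{proof}
Only the vortices need attention. Restrict their bags to the subgraph, and keep a bag if its boundary vertex survives. Failing that, keep it if it is the first bag of some surviving non-boundary vertex, and make that vertex its boundary vertex, isolated in $G_0$. Every surviving vertex lies in a kept bag, so each other bag is covered by the nearest kept bags on its two sides. Replacing each kept bag by its union with the next one gives the required decomposition. Holes of empty vortices are capped. In (G3), deleted boundary vertices stay in $G_0$, pushed off the hole, so that the patched faces do not change.
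\end{proof}

The \emph{torso} of $X\subseteq V(G)$ is obtained from $G[X]$ by making $N(C)$ a clique for each component $C$ of $G-X$. Such a component is \emph{small} if $C\ne\beta(N(C))$. When $|N(C)|$ is bounded, this holds as soon as $C$ avoids some $\beta(T)$ with $|T|$ bounded. The set $X$ is a \emph{$c$-core} if every component of $G-X$ has at most $c$ neighbors and is small. It is a \emph{good $c$-core} if, in addition, its torso is $c$-good. Note that $V(G)$ is always a core.

\begin{lemma}\label{lem-core}
Let $X$ be an $n$-core of minimum size. Every vertex of $X$ that is not $n$-heavy has degree at most $n^2+n$ in the torso of $X$.
\end{lemma}
\begin{proof}
We claim that $|X\setminus\beta(S)|\le n$ whenever $|S|\le n$. Otherwise take a smallest counterexample $S$, and let $B=\beta(S)$. If a smaller set $S'$ separated $S$ from $X\setminus B$ in $G-B$, then $\beta(S')$ would contain $B$ and avoid $X\setminus B$, contrary to the choice of $S$. So $G-B$ contains $|S|$ disjoint paths from $S$ to $X\setminus B$.

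Let $X'=(X\cap B)\cup S$. The components of $G-X'$ outside $B$ are small and have their neighbors in $S$. A component $C'$ in $B$ lies in a component $C$ of $G-X$. Its neighbors in $B$ belong to $N(C)\cap B$. Each of its neighbors in $S$ starts one of our paths, and this path meets $N(C)\setminus B$ because it ends in $X$. Thus $|N(C')|\le|N(C)|$, and $C'$ is small because $C$ is. So $X'$ is a smaller $n$-core, which proves the claim.

Now let $v\in X\setminus(S\cup\beta(S))$, where $|S|\le n$. In the torso, $v$ has at most $n$ neighbors outside $\beta(S)$. Each other neighbor lies in $N(C)$ for one of the at most $n$ components $C$ of $G-X$ that meet $S$.
\end{proof}

\begin{lemma}\label{lem-transfer}
Suppose that either
\begin{itemize}
\item[(a)] $G'$ is the torso of a $k$-core $X$, with the haven $S\mapsto\beta(S)\cap X$; or
\item[(b)] $|A|\le k$ and $\beta(A)\subseteq G'\subseteq G$, with the haven that selects the component of $G'-S$ containing $\beta(A\cup S)$.
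\end{itemize}
If $G'$ has a good $c$-core $Y$, then $G$ has a good $(c+k)$-core.
\end{lemma}
\begin{proof}
(a) A component of $G-Y$ either is a component of $G-X$, or meets $X$ in a component of $G'-Y$ with the same neighbors. So $Y$ is a core of $G$ with the same torso.

(b) Take $Y'=A\cup(Y\cap\beta(A))$. A component of $G-Y'$ in $\beta(A)$ lies in a component $C$ of $G'-Y$, has its neighbors in $A\cup N_{G'}(C)$, and avoids $\beta(A\cup N_{G'}(C))$. The other components are small components of $G-A$. Deleting $A$ from the torso of $Y'$ leaves a subgraph of the torso of $Y$.
\end{proof}

The next observation drives both the main induction and the construction of patches. A set $Y$ \emph{reduces} a set $Z$ if every component of $G-(Y\cup Z)$ has fewer than $|Z|$ neighbors. Note that deleting $Z$ from the torso of $Y\cup Z$ leaves a subgraph of the torso of $Y$.

\begin{lemma}\label{lem-reduce}
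Let $Z\subseteq V(G)$ have size $2\theta$. Either a set of fewer than $\theta$ vertices reduces $Z$, or $G$ has a haven of order $\theta$ all of whose $(\theta-1)$-cores reduce $Z$.
\end{lemma}
\begin{proof}
If $|S|<\theta$ and no component of $G-S$ contains more than half of $Z$, then $S$ reduces $Z$. Otherwise the components containing more than half of $Z$ form a haven, and a small component contains fewer than $\theta$ vertices of $Z$.
\end{proof}

\section{Finding a topological minor}

For a bounded set $X$, we regard $S\mapsto\beta(X\cup S)$ as a haven in $G-X$ or in $\beta(X)$.

\begin{lemma}\label{lem-term}
Let $U\subseteq X$ be a set of $n$-heavy vertices. The neighbors in $\beta(X)$ of each $v\in U$ have rank at least $n-|X|$ for this haven. If $n-|X|\ge h|U|$, we can choose $h$ of them for each $v\in U$ so that the chosen vertices are distinct and form a free set.
\end{lemma}
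\begin{proof}
If $|S|<n-|X|$, then $\beta((X\cup S)\setminus\{v\})$ contains both $v$ and $\beta(X\cup S)$, so $v$ has a neighbor in $\beta(X\cup S)$. The second statement follows by choosing greedily in the matroid.
\end{proof}

\begin{lemma}\label{lem-clique}
If a haven in an $H$-free graph controls a $K_{2h^2+h}$ minor, then fewer than $h$ vertices are $(h^2+h)$-heavy.
\end{lemma}
\begin{proof}
Otherwise apply Lemma~\ref{lem-term} to a set $U=X$ of $h$ such vertices, obtaining a free set $Z$ of $h^2$ neighbors. At least $2h^2$ branch sets avoid $U$. For $|S|<h^2$, the component $\beta(U\cup S)$ meets $Z$ and every branch set. So Theorem~\ref{thm-link} applies in $G-U$, and pairing vertices of $Z$ according to the edges of $H$ gives a subdivision of $H$.
\end{proof}

The key lemma concerns ordinary embedded graphs.

\begin{lemma}\label{lem-key}
Let $H$ embed in a closed surface $\Sigma$, and let $b=\max(1,\mf(H,\Sigma))$. There are $n,r,a,s$ with the following property. If an $H$-free graph $\Gamma$ embedded in $\Sigma$ has an $s$-cellular haven $\gamma$, then all but at most $a$ of its $n$-heavy vertices are within face-distance $r$ of a set of fewer than $b$ vertices.
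\end{lemma}
\begin{proof}
Take $\mu\ge10$ from Theorem~\ref{thm-route} for $z=h^3+2|E(H)|$. Put
\[
\rho=\mu+h,\quad a=h^2\rho,\quad \rho'=\mu+a+2\rho,\quad r=\rho+\rho',\quad n=a+h^3+\mu,
\]
and let $s$ be large. Suppose that the conclusion fails.

\emph{Choosing the branch vertices.} We find disjoint trees $K_1,\dots,K_k$ drawn in $\Sigma$, whose union meets $\Gamma$ in a set $X$ of at most $a$ vertices, and sets $U_i\subseteq K_i$ of heavy vertices. Vertices in different sets $U_i$ will have face-distance greater than $\mu+|X|$, and one of the following will hold:
\begin{itemize}
\item $k=h$, and each $K_i=U_i$ is a single vertex;
\item $k=b$, and each $U_i$ consists of $h$ leaves of $K_i$.
\end{itemize}
Take a maximal set $O$ of heavy vertices with pairwise face-distances greater than $\rho$. If $|O|\ge h$, we have the first case. Otherwise call a vertex of $O$ \emph{rich} if at least $h\rho$ heavy vertices are within face-distance $\rho$ of it. Take a maximal set $O'$ of rich vertices with pairwise face-distances greater than $\rho'$. All but at most $a$ heavy vertices are within face-distance $r$ of $O'$, so $|O'|\ge b$. For each of $b$ vertices of $O'$, choose $h$ heavy vertices at the same face-distance from it, at most $\rho$. Join them to it by a shortest-path tree in the vertex--face incidence graph. As $b\le h$, this gives the second case.

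\emph{The trees lie in distant faces.} Let $\Gamma'=\gamma(X)$. Its haven $\gamma'$ is $(s-a)$-cellular; let $d$ be the corresponding metric. Let $f_i$ be the face of $\Gamma'$ containing $K_i$. By Lemma~\ref{lem-term}, the boundary of $f_i$ has rank at least $\mu$. So $f_i$ is not strictly inside any radial cycle of length less than $2\mu$. Hence, if $d(f_i,f_j)<\mu$ for some $i\ne j$, these faces are joined by a radial path through fewer than $\mu$ vertices of $\Gamma'$.

Follow this path, crossing each face by walking close to its boundary. The only obstacles in $\Gamma$ are edges from $\Gamma'$ to $X$, and we pass each of them by a detour through its end in $X$. In this way we join $U_i$ to $U_j$ by a $\Gamma$-normal curve through fewer than $\mu+|X|$ vertices, a contradiction. Thus $d(f_i,f_j)\ge\mu$.

\emph{One more face for each edge of $H$.} Take $x,y\in V(\Gamma')$ as in~\eqref{eq-far} and a path $P$ between them. Adjacent vertices have distance at most $2$. So for $1\le j\le h+|E(H)|$ there is an edge $e_j$ of $P$ incident with a face $g_j$ such that $|d(x,g_j)-3j\mu|\le2$. These faces have pairwise distances at least $2\mu$. Each $f_i$ is at distance less than $\mu$ from at most one of them, so we can keep $|E(H)|$ of them at distance at least $\mu$ from every $f_i$.

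The ends of $e_j$ form a free set. Otherwise, for some vertex $w$, an end $u$ lies in a component $C\ne\gamma'(\{w\})$ of $\Gamma'-w$. As $P$ is a path, $C$ contains $x$ or $y$. Take a thin neighborhood of $C$ and its edges to $w$, pinched at $w$, and fill it within a face of $\gamma'(\{w\})$. The boundary of the resulting disk meets $\Gamma'$ only in $w$, so $C$ is inside a radial cycle of length two. Then $u$ is within distance $1$ of $x$ or $y$, which is false for large $s$.

\emph{The subdivision.} By Lemma~\ref{lem-term}, choose $h$ neighbors in $\Gamma'$, the \emph{terminals}, for each vertex of $\bigcup U_i$. Thicken $K_i$ and the edges to its terminals into a disk $\Delta_i\subseteq\overline{f_i}$ meeting $\Gamma'$ exactly in these terminals. The terminals of each $v\in U_i$ are consecutive around $\Delta_i$, as $v$ is a leaf of $K_i$ or all of it. In each retained face $g_j$, take a disk meeting $\Gamma'$ exactly in the ends of $e_j$, which we also call terminals.

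Embed $H$ in $\Sigma$ so that $b$ faces cover its vertices of degree at least four. There are $k$ disjoint disks covering these vertices, the $i$th of which meets $H$ in small stars around at most $|U_i|$ vertices, with the leaves of each star consecutive on the boundary. In the first case above, use a small disk for each vertex. In the second, assign each vertex to one of the $b$ faces, and thicken a star drawn in that face to its assigned vertices. Some disks may miss $H$. Add a small disk across the middle of each edge of $H$. Outside the interiors of all these disks, $H$ is a forest $M$ of stars with at most three leaves.

A homeomorphism of $\Sigma$ takes these disks to the disks chosen for $\Gamma'$. Slide the ends of $M$ along the disk boundaries to distinct terminals, so that different stars in $\Delta_i$ use the terminals of different vertices of $U_i$, one vertex per star. Add the unused terminals to $M$ as isolated vertices. Theorem~\ref{thm-route} gives disjoint trees in $\Gamma'$ joining the same sets of at most three terminals. Together with the edges $e_j$ and the edges from $\bigcup U_i$ to the terminals, they contain a subdivision of $H$, a contradiction.
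\end{proof}

Next we turn a core into a family of disks. A \emph{tile} of an embedded graph $\Gamma$ is a closed disk that meets $\Gamma$ and has a $\Gamma$-normal boundary. The vertices on this boundary are its \emph{nodes}, and they divide the boundary into \emph{arcs}. Given a haven $\gamma$, a tile with node set $S$ is \emph{small} if it avoids $\gamma(S)$. A \emph{tiling} is a finite set of tiles that cover $\Gamma$ and meet each other, and the boundary of the surface, only in nodes. Its \emph{outline} is the graph formed by the boundaries of the tiles, with three new vertices on each arc. Thus each tile is a face of the outline, bounded by a cycle.

An \emph{$X$-bridge} is an edge or an isolated vertex of $\Gamma$ within $X$, or a component of $\Gamma-X$ together with its incident edges and their ends. Its \emph{attachments} are its vertices in $X$.

\begin{lemma}\label{lem-tile}
Let $X\subseteq V(\Gamma)$, and suppose that either
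\begin{itemize}
\item[(a)] $\Gamma$ is embedded in a disk and $X$ contains its boundary vertices, or
\item[(b)] $\Gamma$ is embedded in a closed surface and $X$ is an $n$-core for an $n$-cellular haven $\gamma$.
\end{itemize}
Let $L$ be a graph on $X$ in which the attachments of each $X$-bridge form a clique of size at most $n$. Then $\Gamma$ has a tiling, by small tiles in case (b), with outline $Q$ such that:
\begin{itemize}
\item[(i)] each tile has at most $n$ nodes, all in $X$;
\item[(ii)] $\deg_Q(v)\le6\deg_L(v)+2$ for every node $v$;
\item[(iii)] points at face-distance $r$ in $\Gamma$ are joined by a curve meeting $Q$ in at most $3r+2$ points.
\end{itemize}
\end{lemma}
\begin{proof}
Thicken each bridge, tapering to a point at its attachments, so that the thickened bridges meet only in $X$. Fill each of them. In case (b), do so within a face of $\gamma(S)$, where $S$ is the set of attachments. The interior of a thickened bridge lies on one side of the boundary of any other resulting tile, and two small tiles cannot cover the surface. So any two of these tiles are nested or meet only in nodes. The maximal ones form a tiling in which the nodes of each tile form a clique of $L$ of size at most $n$, and are joined to each other by paths of $\Gamma$ within the tile. Among all such tilings, by small tiles in case (b), take one with the fewest tiles.

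Let a node $v$ lie on at least two tiles. None of them has $v$ as its only node, since otherwise we could merge it with the next tile around $v$ by adding a thin wedge. So each has an arc from $v$ to a neighbor $u$ of $v$ in $L$. Suppose that four tiles have such an arc for the same $u$. The four arcs lie in the given disk or in a face of $\gamma(\{u,v\})$. There, two of them bound a disk containing the other two, and hence containing at least two tiles. Replace all tiles in this disk by the disk itself, moved slightly off any arc of an outside tile. This contradicts minimality. So $v$ lies on at most $3\deg_L(v)$ tiles, proving (ii).

Within a tile, $\Gamma$ separates the arcs from each other. Thus a curve that passes through a tile and avoids $\Gamma$ enters and leaves by the same arc, and can be pushed out of the tile. Each of the at most $r+1$ segments of a normal curve between its vertices can therefore be redrawn to meet $Q$ at most twice. This proves (iii).
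\end{proof}

\begin{lemma}\label{lem-patch}
Suppose that $t\ge1$. For every $n_0$ there is $c$ such that every $H$-free graph $P$ embedded in a disk with at most $n_0$ boundary vertices is a subgraph of a $c$-patch with the same boundary vertices.
\end{lemma}
\begin{proof}
If $t=\infty$, then $P$ is basic. Otherwise take $n,r,a$ from Lemma~\ref{lem-key} for the sphere, where every connected graph is cellular. Fix a large $\theta>n+n_0$. Let $Z$ be the set of boundary vertices of $P$. We prove the statement whenever $|Z|\le2\theta$, allowing up to $6\theta$ further isolated vertices to be added on the boundary, by induction on $|E(P)|+|V(P)|+|V(P)\setminus Z|$.

If $V(P)=Z$, the graph is basic. Otherwise it suffices to find a tiling with a basic outline such that induction applies to the part of $P$ in each tile. We then paste the resulting patches into the outline, the new vertices on the arcs of a tile being its further boundary vertices. Note that an outline with boundedly many nodes is basic.

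Suppose that $|Z|<2\theta$. If an edge has both ends in $Z$, use a thin tile around it and one tile on each side of it. Otherwise some interior vertex can be reached from the boundary through a face. Use a single tile, notched so that this vertex becomes one more node.

Now let $|Z|=2\theta$. By Lemma~\ref{lem-reduce}, $Z$ is reduced by a set $Y$ that either has fewer than $\theta$ vertices or is a minimum $n$-core for a haven of order $\theta$. Apply Lemma~\ref{lem-tile} to $X=Y\cup Z$ and its torso. Each tile has fewer than $2\theta$ nodes, so it misses a vertex of $Z$ and induction applies.

If $|Y|<\theta$, there are boundedly many nodes. Otherwise, by Lemmas~\ref{lem-core} and~\ref{lem-tile}(ii), the degree in the outline is bounded except at $Z$ and at $n$-heavy nodes. By Lemma~\ref{lem-key}, all but at most $a$ heavy nodes fall into fewer than $t$ classes, each of diameter at most $2r$ for the face-distance in the sphere. Rerouting curves along the boundary of the disk adds at most $2\theta$ vertices. By Lemma~\ref{lem-tile}(iii), each class has bounded diameter for the face-distance in the outline, since crossings can be slid to the new vertices on the arcs. One node from each class now witnesses that the outline is basic.
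\end{proof}

\section{The structure}

Let $\beta$ be a haven in $G$. A \emph{$p$-frame} of $G$ in a closed surface $\Sigma$ consists of a multigraph $\Gamma$ embedded in $\Sigma$ (the \emph{skeleton}), at most $p$ disjoint cycles $C_i$ of $\Gamma$ bounding disk faces (the \emph{cuffs}), and disjoint graphs $G_i$ with $V(G_i)\cap V(\Gamma)=V(C_i)$ (the \emph{vortices}), such that:
\begin{itemize}
\item[(F1)] $G$ arises from $\Gamma\cup\bigcup G_i$ by deleting some edges of cuffs, called \emph{virtual};
\item[(F2)] $G_i$ has a path decomposition $(B_u:u\in V(C_i))$, ordered along $C_i$, in which $u\in B_u$ and consecutive bags share at most $p$ vertices;
\item[(F3)] every $\beta(T)$ contains a vertex of $\Gamma$.
\end{itemize}
The frame is \emph{solid} if it has no virtual edges.

For $u$ on a cuff, let $u^*$ consist of $u$ and the vertices that $B_u$ shares with its neighboring bags. For other $u\in V(\Gamma)$, let $u^*=\{u\}$. Put $S^*=\bigcup_{u\in S}u^*$, so that $|S^*|\le(2p+1)|S|$. The set $B_u\setminus u^*$ is a union of components of $G-u^*$ that avoid $\Gamma$, and these are small by (F3).

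In particular, $V(\Gamma)^*$ is a $(2p+1)$-core. Its torso is an outgrowth of the non-virtual part of $\Gamma$ by vortices with bags $u^*$. We call passing to this torso \emph{trimming}. It multiplies degrees within the vortices by at most $2p+1$.

For a vertex $v$ of a vortex, let $I(v)$ be the subpath of the cuff indexing the bags that contain $v$. The \emph{shadow} of a subgraph $F$ of $G$ is the union of $F\cap\Gamma$ and the paths $I(v)$ for its vortex vertices $v$. The ends of a vortex edge have intersecting paths, so
\begin{equation}\label{eq-shadow}
\parbox{0.82\textwidth}{if $F\subseteq G-S^*$ is connected and meets $\Gamma$, then its shadow is a connected subgraph of $\Gamma-S$.}
\end{equation}
We obtain a haven $\gamma$ in $\Gamma$ by letting $\gamma(S)$ contain the shadow of $\beta(S^*)$. The frame is \emph{$s$-cellular} if $\gamma$ is. For a solid frame,
\begin{equation}\label{eq-solid}
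\gamma(T\cap V(\Gamma))\subseteq\beta(T),
\end{equation}
because the left side is connected in $G-T$ and, by (F3), meets $\beta(T\cup(T\cap V(\Gamma))^*)$.

\begin{lemma}\label{lem-genus}
Let $G$ have a $p$-frame in $\Sigma$, and let $S\subseteq V(\Gamma)$ have bounded size. Some graph $G'$ with $\beta(S^*)\subseteq G'\subseteq G$, with the haven of Lemma~\ref{lem-transfer}(b), has a $(p+|S|)$-frame with a connected skeleton. Its surface is $\Sigma$ if $\gamma(S)$ is cellular, and has smaller Euler genus otherwise.
\end{lemma}
\begin{proof}
Cap each boundary component of a regular neighborhood of $\gamma(S)$ by a disk. This gives the required surface. The cuffs meet $\gamma(S)$ in at most $p+|S|$ cycles and paths. Close each path into a cuff by a virtual edge drawn alongside it in the old cuff face. The vortex at such a cycle or path $P$ is the subgraph of the old vortex induced by $\{v:I(v)\subseteq P\}$, with each remaining vertex of $P$ added to its own bag. The resulting graph contains $\beta(S^*)$, whose shadow lies in $\gamma(S)$. Properties (F2) and (F3) are inherited.
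\end{proof}

The next lemma is used twice: to make a frame solid, and to absorb the heavy vertices into vortices.

\begin{lemma}\label{lem-grow}
For all $p,n,k,r$ there are $p',s$ with the following property. Let $G$ have an $s$-cellular $p$-frame in $\Sigma$ with a connected skeleton $\Gamma$, and let $O$ be a set of at most $k$ points, each a vertex of $\Gamma$ or in a face. Let $J$ be either $\Gamma$ or the outline of a tiling given by Lemma~\ref{lem-tile}(b).

Then there are disjoint closed disks bounded by cycles of $J$, whose interiors cover the closed cuff faces and all points within face-distance $r$ of $O$ in $\Gamma$. Their boundaries are the cuffs of a $p'$-frame of $G$ whose skeleton agrees with $\Gamma$ outside the disks. The vortex $G_\Delta$ at a disk $\Delta$ consists of $G\cap\Gamma\cap\Delta$ and the old vortices with cuffs in $\Delta$.
\end{lemma}
\begin{proof}
The graph $J$ is cellular, since its faces are tiles or faces of the connected graph $\Gamma\cup J$. Let $R$ be its radial graph. The faces of $J\cup R$ are triangles. For $F\subseteq J\cup R$, let $\sigma(F)$ consist of the vertices of $\Gamma$ in $V(F)\cap V(J)$ and the nodes of all tiles whose radial vertices lie in $F$. If $F$ has bounded size, then so does $\sigma(F)$, and $F$ avoids $\gamma(\sigma(F))$ because tiles are small. Thus every cycle of bounded length in $J\cup R$ has an inside, and two such insides cannot cover $\Sigma$.

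\emph{The disks.} For a face $x$ of $J$, let the \emph{ball} $M(x,\rho)$ be the union of the closed faces at distance at most $2\rho$ from $x$ in $R$. Its interior is connected. At most $p+k$ balls of a common bounded radius contain in their interiors everything we must cover; for an outline, use Lemma~\ref{lem-tile}(iii). While two balls meet, discard one and replace $\rho$ by $3\rho+1$, so that the other covers it. We end with disjoint balls of bounded radius.

Consider one ball $M=M(x,\rho)$. Let $K$ be a breadth-first search tree of $R$ from $x$, up to depth $2\rho+1$. It spans $(J\cup R)\cap M$. Each other edge $e$ of this graph has a fundamental cycle of bounded length; let $\Lambda_e$ be its inside. Two fundamental cycles meet in at most a path, so these disks are nested or have disjoint interiors. Let $\Delta=K\cup\bigcup\Lambda_e$. Collapsing each maximal disk $\Lambda_e$ from its edge $e$ leaves a subtree of $K$. Hence $\Delta$ is contractible, has a disk neighborhood, and has a connected complement.

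We claim that $M\subseteq\Delta$. Otherwise the complement of $\Delta$ is the interior of a single triangle $\tau$ of $M$, as all edges in $M$ lie in $\Delta$. The edge $e$ of each maximal disk $\Lambda_e$ is then a side of $\tau$. So $\tau$ and at most three insides cover $\Sigma$. This is impossible, since each of them avoids $\gamma(S)$ for some bounded $S$.

The interior of each maximal $\Lambda_e$ therefore meets that of $M$, next to $e$. Thus $\Delta$ is the closure of a connected open set and equals its own filling, so it is a disk. Its boundary lies in the boundary of $M$, and so is a cycle of $J$. Any other ball that meets $\Delta$ lies in the interior of some $\Lambda_e$, and then so does its own disk. Hence the maximal disks $\Delta$ are disjoint.

\emph{Property (F2).} Let $u_1,\dots,u_m$ be the vertices of $J$ around $\Delta$, and let $P_j$ be the path of $K$ from $x$ to $u_j$. Put $u_{m+1}=u_1$ and $P_{m+1}=P_1$. Apart from $u_j$, the path $P_j$ lies in the interior of $M$. These paths cut $\Delta$ into the disks $\Lambda_j=\Lambda_{u_ju_{j+1}}$. A path of $\Gamma\cap\Delta$ between the two boundary arcs determined by $u_i$ and $u_j$ meets $P_i\cup P_j$. It therefore meets $\sigma(P_i\cup P_j)$, as it can enter a tile only through a node. By~\eqref{eq-shadow}, the bounded set $\sigma(P_i\cup P_j)^*$ meets every path of $G_\Delta$ between these arcs. Theorem~\ref{thm-vortex} gives (F2).

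\emph{Property (F3).} Suppose that $\beta(T)$ misses the new skeleton, and so lies in some $G_\Delta$. Let $F_j$ be the shadow of $\beta(T\cup\sigma(P_1\cup P_j)^*)$. It is connected, lies in $\Delta$ and avoids $P_1\cup P_j$. So it is either contained in or disjoint from $\Lambda_j\cup\dots\cup\Lambda_m$. The former holds for $j=1$ and the latter for $j=m+1$. Hence $F_j\cap F_{j+1}\subseteq\Lambda_j$ for some $j$. But the shadow of $\beta(T\cup\sigma(P_1\cup P_j\cup P_{j+1})^*)$ lies both in $F_j\cap F_{j+1}$ and in $\gamma(\sigma(P_j\cup P_{j+1}))$, which avoids $\Lambda_j$. This is a contradiction.
\end{proof}

Lemma~\ref{lem-key} extends to solid frames, because a few heavy vertices of each vortex can be drawn in its face.

\begin{lemma}\label{lem-heavy}
Let $\Sigma$ and $b$ be as in Lemma~\ref{lem-key}. For every $p$ there are $n,r,a,s$ with the following property. If an $H$-free graph $G$ has a solid $s$-cellular $p$-frame in $\Sigma$, then there are a set $O$ of fewer than $b$ points and a set $A$ of at most $a$ $n$-heavy vertices such that every other $n$-heavy vertex either is a vertex of $\Gamma$ within face-distance $r$ of $O$, or lies in a vortex whose closed cuff face is within face-distance $r$ of $O$.
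\end{lemma}
\begin{proof}
Take $n_0,r,a_0,s$ from Lemma~\ref{lem-key}. Put $q=2p+1$, $n=2qn_0+q$ and $a=a_0+pq(a_0+1)$.

The heavy vertices in a bag $B_u$ lie in $u^*$, so there are at most $q$ of them. Since interval graphs are perfect, a vortex with at least $q(a_0+1)$ heavy vertices has $a_0+1$ of them with disjoint paths $I(v)$. Let $U$ consist of such a selection from each such vortex, and of all heavy vertices outside the vortices.

Take a set $W\subseteq V(\Gamma)$ of size $n+1$ that is free for $\gamma$. By~\eqref{eq-solid}, $|W\setminus\beta(T)|\le|T|$ for every bounded $T$. Hence, by Menger's theorem, each $v\in U$ has $n$ paths to $W\setminus\{v\}$ that meet only in $v$. If $v$ is in a vortex, discard the at most $2p$ paths that contain a vertex shared by a bag indexed in $I(v)$ and a bag indexed outside it. Cut each remaining path at its first vertex of $\Gamma$ other than $v$, and call the initial part a \emph{leg}.

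A leg is either an edge of $\Gamma$, or a path in the vortex all of whose vertices $w$ satisfy $I(w)\subseteq I(v)$. So all legs of the second kind can be drawn without crossings in the cuff faces. This gives an embedded graph $\Gamma^+$ with $\Gamma\subseteq\Gamma^+\subseteq G$. Let $\gamma^+(S)$ be the component of $\Gamma^+-S$ containing $\gamma(S\cap V(\Gamma))$. This haven is $s$-cellular.

Each $v\in U$ is $n_0$-heavy for $\gamma^+$. Indeed, let $v\notin S$ and $|S|\le n_0$, and put $T=S\cup(S\cap V(\Gamma))^*$, so that $|T|\le qn_0$. Of the more than $2qn_0$ remaining paths from $v$, at most $|T|$ meet $T\setminus\{v\}$ and at most $|T|$ end outside $\beta(T)$. So one of them lies in $\beta(T)$, except possibly for $v$. Its leg avoids $S$ and ends in $\gamma(S\cap V(\Gamma))$, whence $v\in\gamma^+(S)$.

Apply Lemma~\ref{lem-key} to $\Gamma^+$ to obtain $O$. All but at most $a_0$ vertices of $U$ are within face-distance $r$ of $O$, including one from each selection. Let $A$ consist of the exceptions and of the heavy vertices of the vortices without a selection.
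\end{proof}

\begin{lemma}\label{lem-frame}
For all $\Sigma$ and $p$ there is $c$ such that every $H$-free graph $G$ with a $p$-frame in $\Sigma$ has a good $c$-core.
\end{lemma}
\begin{proof}
If $H$ does not embed in $\Sigma$, trimming gives (G2). Otherwise we use induction on the Euler genus. Suppose that a frame of $G$ in $\Sigma$ with a bounded parameter fails to be $s$-cellular for a bounded $s$. Then Lemma~\ref{lem-genus}, induction and Lemma~\ref{lem-transfer}(b) finish the proof. Using the same lemmas with $S=\emptyset$, we may first make the skeleton connected.

We may thus assume that Lemma~\ref{lem-grow} applies with $J=\Gamma$ and $O=\emptyset$. All virtual edges lie in the interiors of the resulting disks. So we obtain a solid frame with a connected skeleton and a bounded parameter. From now on, $\Gamma$ is this skeleton. We may again assume that the frame is $s$-cellular for the bounded $s$ needed below.

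Take $n,r,O,A$ from Lemma~\ref{lem-heavy}. Let $X$ be a minimum $n$-core of $G$, with torso $L$. If $\mf(H,\Sigma)\le1$, then $O=\emptyset$ and $A$ contains all heavy vertices, so Lemma~\ref{lem-core} gives (G1). Assume that $\mf(H,\Sigma)\ge2$; in particular, $t\ge1$.

By~\eqref{eq-solid}, $X\cap V(\Gamma)$ is an $n$-core of $\Gamma$. The attachments of each of its bridges form a clique of $L$. So Lemma~\ref{lem-tile} gives a tiling of $\Gamma$, with outline $Q$. Apply Lemma~\ref{lem-grow} with $J=Q$, the points $O\cup(A\cap V(\Gamma))$ and the radius $r$. All heavy vertices now lie in the new vortices, off their cuffs. The points within face-distance $r$ of one point of $O$ form a connected set, and so lie in one disk. Hence at most $|O|<\mf(H,\Sigma)$ new vortices contain heavy vertices outside $A$.

The vertices of the new cuffs are nodes of tiles, so they belong to $X$. Each component of $G-X$ therefore lies in one new vortex or avoids them all. Delete each component $C$ of the first kind, make $N(C)$ a clique, and replace each vertex of $C$ by $N(C)$ in the bags. This multiplies the sizes of intersections of consecutive bags by at most $n$. We obtain the torso of an $n$-core, with a frame whose vortices are subgraphs of $L$.

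Trim this frame and delete $A$. By Lemma~\ref{lem-transfer}(a), it suffices to show that the result is of kind (G3) with a bounded constant. Its vortices have bounded depth, and by Lemma~\ref{lem-core} all but at most $|O|$ of them have bounded maximum degree. Let $G_0$ be $Q$ with the interiors of the new disks removed, and cut a hole in each disk touching its boundary exactly at the nodes. No node of $G_0$ is heavy, so $G_0$ has bounded maximum degree by Lemmas~\ref{lem-core} and~\ref{lem-tile}(ii). The rest of our graph is the part of $\Gamma$ in the remaining tiles. These are distinct faces of $G_0$, bounded by cycles of length at most $4n$. Since $\Gamma\subseteq G$ is $H$-free, Lemma~\ref{lem-patch} shows that the part in each tile is a subgraph of a patch that can be pasted there.
\end{proof}

This gives the local form of the theorem.

\begin{lemma}\label{lem-local}
There is $c$, depending only on $H$, such that every haven of sufficiently large order in an $H$-free graph $G$ has a good $c$-core.
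\end{lemma}
\begin{proof}
If the haven controls a $K_{2h^2+h}$ minor, apply Lemmas~\ref{lem-clique} and~\ref{lem-core}. Otherwise apply Theorem~\ref{thm-rs}, which allows only finitely many surfaces. By Lemma~\ref{lem-transfer}(b), we may replace $G$ by $G-A$.

Call the graphs $F_i$ with at most three nodes \emph{cells}. Suppose that a cell with nodes $u,v,w$ has no two paths from $v$ to $u$ and $w$ meeting only in $v$. By Menger's theorem, a set $S\not\ni v$ of size at most one separates $v$ from $\{u,w\}$ in the cell. Split the cell and its disk into two, with node sets $\{v\}\cup S$ and $S\cup\{u,w\}$. Likewise split a cell with two nodes and no path between them. Each step adds a node or replaces a cell by two with fewer nodes, so the process ends.

The nodes and the vertices of the $p$-vortices form a $3$-core. Its torso $G'$ arises by replacing each cell by a clique on its nodes. A subdivision of $H$ is triangle-free, so it would use at most two edges of each such clique, and these could be replaced by paths in the cell. Hence $G'$ is $H$-free. Draw the cliques in their disks, keeping one copy of each edge, and add the boundaries of the other disks as virtual cuffs. By Theorem~\ref{thm-vortex}, this is a $p$-frame of $G'$. Apply Lemmas~\ref{lem-frame} and~\ref{lem-transfer}(a).
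\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $c$ from Lemma~\ref{lem-local}, and let $\theta>c$ be an order for which that lemma holds. We prove by induction on $|V(G)|$ that if $G$ is $H$-free and $Z_0$ is a set of at most $2\theta$ vertices, then $G$ with a clique added on $Z_0$ is a clique-sum of $3\theta$-good graphs. With $Z_0=\emptyset$, Lemma~\ref{lem-sub} then gives the theorem.

We may assume that $|V(G)|>2\theta$, and extend $Z_0$ to a set $Z$ of size $2\theta$. By Lemmas~\ref{lem-reduce} and~\ref{lem-local}, $Z$ is reduced by a set $Y$ whose torso is $\theta$-good. The torso of $Y\cup Z$, with a clique added on $Z_0$, is therefore $3\theta$-good. For each component $C$ of $G-(Y\cup Z)$ we have $|N(C)|<2\theta$, so $G[C\cup N(C)]$ misses a vertex of $Z$. Apply induction to this graph and the set $N(C)$, and glue the result to the torso along the clique $N(C)$. Delete each surplus edge in the last sum that uses it.
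\end{proof}

\section{Applications}

Only finitely many surfaces occur in the proof, so it also proves Theorem~\ref{thm-gm}. The applications in~\cite{dv}, to immersions, to $\infty$-admissibility and to $K_5$, all exclude graphs $H$ with $\mf(H,\Sigma)\in\{0,1,\infty\}$ for every $\Sigma$. For such graphs the proof of Lemma~\ref{lem-frame} ends with its third paragraph, and neither tilings nor patches are needed.

\begin{thebibliography}{99}
\bibitem{bd} P. Bellenbaum and R. Diestel, Two short proofs concerning tree-decompositions, \emph{Combin. Probab. Comput.} 11 (2002), 541--547.
\bibitem{dkmw} R. Diestel, K. Kawarabayashi, T. M\"uller and P. Wollan, On the excluded minor structure theorem for graphs of large tree-width, \emph{J. Combin. Theory Ser. B} 102 (2012), 1189--1210.
\bibitem{dv} Z. Dvo\v{r}\'ak, A stronger structure theorem for excluded topological minors, arXiv:1209.0129 (2012).
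\bibitem{ew} J. Erde and D. Wei{\ss}auer, A short derivation of the structure theorem for graphs with excluded topological minors, \emph{SIAM J. Discrete Math.} 33 (2019), 1654--1661.
\bibitem{gm} M. Grohe and D. Marx, Structure theorem and isomorphism test for graphs with excluded topological subgraphs, \emph{SIAM J. Comput.} 44 (2015), 114--159.
\bibitem{lt} C.-H. Liu and R. Thomas, Excluding subdivisions of bounded degree graphs, \emph{J. Combin. Theory Ser. B} 134 (2019), 1--35.
\bibitem{rs9} N. Robertson and P. D. Seymour, Graph minors. IX. Disjoint crossed paths, \emph{J. Combin. Theory Ser. B} 49 (1990), 40--77.
\bibitem{rs10} N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, \emph{J. Combin. Theory Ser. B} 52 (1991), 153--190.
\bibitem{rs11} N. Robertson and P. D. Seymour, Graph minors. XI. Circuits on a surface, \emph{J. Combin. Theory Ser. B} 60 (1994), 72--106.
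\bibitem{rs12} N. Robertson and P. D. Seymour, Graph minors. XII. Distance on a surface, \emph{J. Combin. Theory Ser. B} 64 (1995), 240--272.
\bibitem{rs13} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.
\bibitem{rs16} N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar graph, \emph{J. Combin. Theory Ser. B} 89 (2003), 43--76.
\bibitem{st} P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width, \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.
\bibitem{we} D. Wei{\ss}auer, On the block number of graphs, \emph{SIAM J. Discrete Math.} 33 (2019), 346--357.
\end{thebibliography}

\end{document}
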